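\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bs}{\mathbf s}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\DRev}{DRev}
\DeclareMathOperator{\E}{\mathbf E}

\title{The Revenue Gain from Randomization in\\ Interdependent Value Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
We determine how much revenue the seller of a single item can lose by
using a deterministic auction, when the $n$ bidders have interdependent
values and the incentive and participation constraints hold ex post. The
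worst-case loss is a factor of exactly $n/2$. This factor is approached
even with i.i.d.\ signals and a symmetric common value, whereas for
private values the loss is known to be at most a constant. With $k$
possible signals per bidder and no bound on the number of bidders, the
worst-case loss is $\Theta(k/\log k)$. We also obtain a linear gap for
social welfare.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

A basic question in optimal auction design is whether the seller needs
lotteries. For a single item and private values, the answer is that she
hardly does. If the values are independent, \citet{M81} showed that a
deterministic auction is optimal. If they are correlated, lotteries can
increase the revenue of dominant strategy, ex post individually rational
auctions \citep{CKK16}, but never by more than a factor of $5/3$
\citep{DFK11}. In many sales, however, values are not private. Firms
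that bid for a spectrum license or a takeover target hold different
pieces of evidence about the same future profits, and each would revise
its estimate on seeing the evidence of the others.

Such sales are described by the \emph{interdependent values} model of
\citet{MW82}:
\begin{itemize}
\item Bidder $i$ privately observes a one-dimensional \emph{signal}
  $s_i$. The profile $\bs=(s_1,\dots,s_n)$ has a known distribution.
\item Her \emph{value} $v_i(\bs)$ is a known increasing function of the
  whole profile. The classical special case is a \emph{common value},
  where $v_1=\dots=v_n=V$.
\end{itemize}
We consider auctions that are ex post incentive compatible and ex post
individually rational. Write $\Rev$ for the largest expected revenue of
such an auction, and $\DRev$ for the largest expected revenue of a
deterministic one. An auction is \emph{universally truthful} if it
meets both constraints for every outcome of its coin tosses. Such an
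auction is a mixture of deterministic ones, so it earns at most $\DRev$.

Under additional assumptions, $\Rev$ and $\DRev$ are known to be close.
\citet{RT16} give conditions under which a deterministic auction in the
style of Myerson's is optimal. Assuming a single-crossing condition,
universally truthful auctions obtain a constant fraction of $\Rev$ if
the values have monotone hazard rates \citep{Li17}, or if the value
functions have a diminishing returns property \citep{CFK14}. These
results leave open whether lotteries can matter by more than a constant
factor. To our knowledge, no lower bound on $\Rev/\DRev$ that grows with
$n$ was known, with or without single crossing.

\vspace{0.1in}
\parbox{0.92\textwidth}{We determine the worst-case ratio between the
  revenues of randomized and deterministic auctions exactly, for every
  number of bidders.}\par
\vspace{0.1in}

\begin{theorem}
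\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] Every single item instance with $n$ bidders satisfies
  $\Rev\le\frac n2\,\DRev$.
\item[(b)] For every $\epsilon\in(0,1)$ there is an instance with $n$
  bidders in which $\Rev\ge(1-\epsilon)\frac n2\,\DRev>0$. Its signals
  are i.i.d.\ and take $\mathrm{poly}(n/\epsilon)$ values, and its
  bidders have a common value that is a symmetric, strictly increasing
  function of the signals.
\end{enumerate}
\end{theorem}

Part (a) follows quickly from known facts about two bidders
\citep{DFK11,PP11}; our contribution is part (b). Together they say that
in the worst case a deterministic seller can do no better than to pick
two bidders in advance and sell only to them. The next three subsections
explain the construction and state two companion results.

\subsection{Common Values}

A deterministic auction that sells to bidder $i$ at some profile must
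also sell to her whenever she raises her signal. It therefore chooses a
family of disjoint axis-parallel rays in the grid of signal profiles. A
randomized auction chooses a fractional packing of such rays.

We construct a family of axis-parallel lines in an $n$-dimensional grid
in which no three lines meet, although no subfamily of disjoint lines
has much more than a $1/n$ fraction of the lines. A randomized auction
can sell with probability $1/2$ along every line of the family, and a
deterministic auction must discard nearly all of them. The family is a
sparse random sample of all lines. Its analysis rests on the fact that
disjoint lines in a common axis-parallel plane must be parallel, so that
one bit per plane captures the freedom of a deterministic auction.

With a common value there is a second difficulty. At each profile all
bidders value the item equally, so the seller may try to collect the
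same revenue from a different bidder. We rule this out by replacing each
signal with many copies, in such a way that at a profitable profile only
one bidder's signal can be predicted from the others.

The result shows that the diminishing returns assumption of
\citet{CFK14} cannot be removed from their theorem by any universally
truthful auction (Corollary~\ref{cor:sc}).

\subsection{Social Welfare}

Without single crossing, truthful auctions cannot maximize welfare, and
one asks for an \emph{$\alpha$-approximation}: an auction whose expected
welfare is at least $\max_iv_i(\bs)/\alpha$ at every profile. Giving the
item to a random bidder is an $n$-approximation, which is optimal in the
worst case \citep{EFFG18}. We show that universal truthfulness can force
almost this trivial factor on an instance that is otherwise easy.

\begin{theorem}
\label{thm:welfare}
If an instance with $n\ge2$ bidders has an ex post incentive compatible
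$\alpha$-approximation, then it has a universally truthful
$(\alpha n/2)$-approximation. For all $n\ge3$ and $\epsilon>0$, some
instance with $n$ bidders has an ex post incentive compatible
$2$-approximation but no universally truthful
$(n-1-\epsilon)$-approximation.
\end{theorem}

The proof is in Appendix~\ref{app:welfare}.

\subsection{Small Signal Spaces}

If every signal is binary, lotteries do not help at all \citep{LMX26}.
In Appendix~\ref{app:signals} we find the rate at which their advantage
grows with the number of signals.

\begin{theorem}
\label{thm:signals}
Every instance with $k\ge2$ signals per bidder satisfies
$\Rev\le\frac{4k}{\ln k}\,\DRev$. For every $k\ge3$ there is an instance
with $(k-1)^4$ bidders and i.i.d.\ signals taking $k$ values in which
$\Rev/\DRev=\Omega(k/\log k)$.
\end{theorem}

\subsection{Other Related Work}

\paragraph{Correlated private values.}
The lookahead auction of \citet{R01} is deterministic and earns half of
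the optimal revenue. \citet{DFK11} improve this to $3/5$. For two
bidders, randomized and deterministic auctions earn the same revenue
\citep{DFK11,PP11}, and \citet{PP11} use optimal auctions for pairs of
bidders to approximate the optimum for three. \citet{CKK16} show that
lotteries can help with three bidders.

\paragraph{Universal truthfulness with interdependent values.}
The closest earlier separation is due to \citet{F26}, who proves that
$3$ is the optimal universally truthful welfare factor for values that
are submodular over signals. Her lower bound has three bidders, each of
whom depends on one rival. There the candidate rule of \citet{EFMM24}
gives a factor of $2$, so a welfare gap of $3/2$ follows from existing
work. \citet{LMX26} study the complexity of optimizing over
deterministic and randomized monotone allocation rules. \citet{NP24}
relate lotteries to fractional independent sets in a model without
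payments.

\paragraph{Multi-dimensional types.}
With several items, lotteries can increase revenue by an unbounded
factor even for one buyer \citep{BCKW15,HN19}. There they serve to screen
the buyer. In our setting a single bidder is optimally served by a
posted price, and lotteries serve to share the item among bidders.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Signals and values.}
There are $n\ge2$ bidders and one item. We write $[m]=\{1,\dots,m\}$.
Each signal lies in $\{0,\dots,k-1\}$, and $|\bs|=\sum_is_i$. An
\emph{instance} consists of a distribution over profiles and functions
$v_i\ge0$ that are nondecreasing in every signal and strictly increasing
in $s_i$.

\paragraph{Auctions.}
An auction maps reported profiles to winning probabilities
$x_i(\bs)\ge0$, with $\sum_ix_i(\bs)\le1$, and expected payments
$p_i(\bs)$. We require two properties for all $i$ and $\bs$.
\begin{itemize}
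\item \emph{Ex post incentive compatibility}: for every signal $t$,
\[
v_i(\bs)x_i(\bs)-p_i(\bs)\ge v_i(\bs)x_i(t,\bs_{-i})-p_i(t,\bs_{-i}).
\]
\item \emph{Ex post individual rationality}:
  $v_i(\bs)x_i(\bs)-p_i(\bs)\ge0$.\footnote{Our randomized auctions can
    charge $p_i/x_i$ to the winner and nothing to the losers. Then no
    truthful bidder has negative utility for any outcome of the
    lottery.}
\end{itemize}
The auction is \emph{deterministic} if every $x_i(\bs)$ is $0$ or $1$. A
\emph{universally truthful} auction draws a deterministic auction
independently of the reports and runs it.

\paragraph{Rays and packings.}
The \emph{ray} $r=(\ba,i)$ of bidder $i$ that \emph{starts} at the
profile $\ba$ contains the profiles $(t,\ba_{-i})$ with $t\ge a_i$. Its
\emph{weight} is
\[
w_r=v_i(\ba)\cdot\Pr[\bs\in r].
\]
A \emph{packing} is a set of pairwise disjoint rays. A \emph{fractional
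packing} assigns numbers $y_r\ge0$ to the rays so that
$\sum_{r\ni\bs}y_r\le1$ for every $\bs$. For a set $\cR$ of rays, let
$\nu(\cR)$ be the largest size of a packing contained in $\cR$, and let
$\nu^*(\cR)$ be the largest value of $\sum_ry_r$ over fractional packings
supported on $\cR$.

The following lemma restates the standard characterization of ex post
incentive compatibility \citep{RT16} in these terms.

\begin{lemma}
\label{lem:rays}
The allocation rules of auctions are exactly the rules of the form
\[
x_i(\bs)=\sum_{t\le s_i}y_{((t,\bs_{-i}),\,i)}
\]
for a fractional packing $y$. Deterministic rules correspond to
packings. The largest expected revenue attainable with such a rule is
$\sum_rw_ry_r$.
\end{lemma}

\begin{proof}
Fix $i$ and $\bs_{-i}$, and write $v(t),x(t),p(t)$ for bidder $i$'s
value, allocation and payment at the signal $t$. Set $x(-1)=p(-1)=0$ and
$y(t)=x(t)-x(t-1)$. For $t\ge1$, adding the two incentive constraints
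between $t-1$ and $t$ gives $(v(t)-v(t-1))y(t)\ge0$, so $y(t)\ge0$. The
constraint $\sum_ix_i\le1$ now says that these increments form a
fractional packing.

The downward incentive constraints, together with individual rationality
at $0$, give $p(t)-p(t-1)\le v(t)y(t)$. Hence
$p(t)\le\sum_{u\le t}v(u)y(u)$, and the expected revenue is at most
$\sum_rw_ry_r$.

Conversely, given $y$, charge $p(t)=\sum_{u\le t}v(u)y(u)$. A bidder with
signal $t$ who reports $t'$ has utility
$\sum_{u\le t'}(v(t)-v(u))y(u)$. This is maximized at $t'=t$, where it is
nonnegative.
\end{proof}

\paragraph{Lines.}
A \emph{line} in direction $i$ in the grid $[m]^n$ is a set of $m$ points
obtained by fixing every coordinate except the $i$th. A \emph{plane} is
obtained by fixing all coordinates but two. The \emph{foot} of a line in
direction $i$ is the point of $\{0,\dots,m\}^n$ that has $i$th coordinate
$0$ and agrees with the line elsewhere. A line together with its foot is
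a ray of bidder $i$, and two such rays meet if and only if their lines
do.

\section{Selling to two bidders}
\label{sec:upper}

Given an auction with allocation rule $x$, consider the following
\emph{random pair} auction. It combines the equivalence of randomized and
deterministic rules for two bidders \citep{DFK11,PP11} with random
admission, in which the signals of the excluded bidders are still used
\citep{CFK14}.

\vspace{0.1in}
\noindent\framebox[0.97\textwidth][c]{\parbox{0.92\textwidth}{
\begin{enumerate}
\item Draw an ordered pair $(i,j)$ of distinct bidders and a number
  $\theta\in(0,1)$, uniformly and independently.
\item Collect the signals $\bs$ of all $n$ bidders.
\item Sell to $i$ if $x_i(\bs)>\theta$, and to $j$ if
  $x_j(\bs)>1-\theta$. The winner pays her value at the lowest signal
  with which she would have won.
\end{enumerate}}}
\vspace{0.1in}

\begin{theorem}
\label{thm:pair}
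The random pair auction is universally truthful, and its allocation rule
is $\frac2n\,x$. Consequently $\Rev\le\frac n2\,\DRev$, which is
Theorem~\ref{thm:main}(a).
\end{theorem}

\begin{proof}
Fix $i$, $j$ and $\theta$. At most one bidder wins, since
$x_i+x_j\le1$. Each of $x_i$ and $x_j$ is nondecreasing in its bidder's
signal, so the rule in step 3 is a packing, and its payments are those
in the proof of Lemma~\ref{lem:rays}. This proves universal truthfulness.

A bidder $h$ belongs to the pair with probability $2/n$, and in that case
wins with probability $x_h(\bs)$. Thus, if $y$ is the fractional packing
of $x$, each ray $r$ is used with probability $\frac2ny_r$. Taking $x$ to
be optimal gives expected revenue $\frac2n\Rev$, and some choice of
$(i,j,\theta)$ earns at least this much.
\end{proof}

\section{The lower bound for common values}
\label{sec:lower}

The proof of Theorem~\ref{thm:main}(b) uses two lemmas. The first
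provides the family of lines.

\begin{lemma}
\label{lem:lines}
For all $n\ge2$ and $\epsilon\in(0,1)$ there are an integer
$m=O(n^6/\epsilon^5)$ and a nonempty family $\cL$ of lines in $[m]^n$
such that
\begin{enumerate}
\item[(i)] every point lies on at most two lines of $\cL$, and
\item[(ii)] every set of pairwise disjoint lines of $\cL$ has size at
  most $(1+\epsilon)|\cL|/n$.
\end{enumerate}
\end{lemma}

The second says that i.i.d.\ signals allow us to make any chosen set of
rays the only profitable ones.

\begin{lemma}
\label{lem:embed}
For every set $\cR$ of rays in $\{0,\dots,k-1\}^n$ and every
$\epsilon\in(0,1)$, there is an instance with i.i.d.\ signals and
positive values, strictly increasing in every signal, such that
\[
\Rev\ge(1-\epsilon)\,\nu^*(\cR)
\qquad\text{and}\qquad
\DRev\le\nu(\cR)+\epsilon .
\]
If $\cR$ consists of all rays that start in a set $X$, and $X$ is
invariant under permutations of the bidders, then the instance has a
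symmetric common value.
\end{lemma}

We first derive the theorem from the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $m$ and $\cL$ from Lemma~\ref{lem:lines}, and let
$M=\lceil n^2/\epsilon\rceil$. The signals are $0$ and the triples in
$[n]\times[m]\times[M]$. We call the entries of a triple its \emph{role},
\emph{position} and \emph{copy}. Number the triples $1,\dots,nmM$ in any
order, so that there are $k=nmM+1$ signals.

Consider a bijection $\pi$ from bidders to roles, a line $\ell\in\cL$,
and the bidder $i$ for whom $\pi(i)$ is the direction of $\ell$. For
every other role $\rho$, let $\ell_\rho$ be the fixed $\rho$th coordinate
of $\ell$. For each choice of copies $\bb_{-i}\in[M]^{n-1}$, form the
profile
\[
s_i=0,\qquad s_j=\bigl(\pi(j),\,\ell_{\pi(j)},\,b_j\bigr)
\quad\text{for }j\ne i .
\]
Let $X$ be the set of these profiles. Such a profile determines
$(\pi,\ell,\bb_{-i})$, so
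\[
|X|=n!\,M^{n-1}|\cL| .
\]
The set $X$ is invariant under permutations of the bidders. Let $\cR$ be
the set of all rays that start in $X$. Call a ray $(\bs,j)\in\cR$
\emph{primary} if $s_j=0$, and \emph{secondary} otherwise. There are
$|X|$ primary rays.

\paragraph{A large fractional packing.}
We claim that every profile $\bs$ lies on at most two primary rays. Each
bidder $i$ has at most one primary ray through $\bs$, and she has one
only if the other $n-1$ signals are nonzero and have distinct roles.
There are three cases.
\begin{itemize}
\item If $\bs$ has a zero signal, at most one bidder qualifies.
\item If $\bs$ has no zero signal and two bidders share a role, only
  these two bidders can qualify.
\item Otherwise all $n$ roles occur. Listing the positions in order of
  role gives a point of $[m]^n$, and the primary rays through $\bs$
  correspond to the lines of $\cL$ through this point. By
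  Lemma~\ref{lem:lines}(i) there are at most two.
\end{itemize}
Assigning $1/2$ to each primary ray therefore shows that
$\nu^*(\cR)\ge|X|/2$.

\paragraph{Every packing is small.}
Let $P\subseteq\cR$ be a packing. For a bijection $\pi$ and a vector
$\bb\in[M]^n$, let $G_{\pi,\bb}$ be the set of profiles in which every
bidder $j$ has role $\pi(j)$ and copy $b_j$. Listing positions by role
identifies $G_{\pi,\bb}$ with $[m]^n$. The primary ray defined by
$(\pi,\ell,\bb_{-i})$ meets exactly $M$ of these grids, one for each
value of $b_i$, and it meets each of them in the line $\ell$. By
Lemma~\ref{lem:lines}(ii), each of the $n!\,M^n$ grids is met by at most
$(1+\epsilon)|\cL|/n$ primary rays of $P$. So the number of primary rays
in $P$ is at most
\[
\frac{n!\,M^n}{M}\cdot\frac{(1+\epsilon)|\cL|}{n}
=(1+\epsilon)\frac{|X|}{n}.
\]

Next fix a bidder $j$. Split the profiles of $X$ with $s_j\ne0$ into
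classes of size $M$, where two profiles are in the same class if they
differ only in the copy of $s_j$. All rays of bidder $j$ that start in one
class contain the profile $(k-1,\bs_{-j})$, so $P$ contains at most one of
them. Hence $P$ has at most $|X|/M$ secondary rays of bidder $j$, and at
most $n|X|/M\le\epsilon|X|/n$ secondary rays in all. We conclude that
$\nu(\cR)\le(1+2\epsilon)|X|/n$.

\paragraph{The instance.}
Apply Lemma~\ref{lem:embed} to $\cR$. Since $|X|\ge n$, we get
\[
\Rev\ge(1-\epsilon)\frac{|X|}{2}
\qquad\text{and}\qquad
\DRev\le(1+3\epsilon)\frac{|X|}{n}.
\]
Thus $\Rev\ge(1-4\epsilon)\frac n2\DRev$, and $\DRev>0$ because all values
are positive. Replacing $\epsilon$ by $\epsilon/4$ proves the theorem,
with $k=O(n^9/\epsilon^6)$.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Set
\[
\eta=\frac\epsilon5,\qquad C=\frac{3n^2}{\eta^2},\qquad
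m=\Bigl\lceil\frac{n^2C^2}{\eta}\Bigr\rceil,\qquad q=\frac Cm,\qquad
\mu=qm^{n-1}=Cm^{n-2}.
\]
Sample each of the $nm^{n-1}$ lines independently with probability $q$.
We bound the probabilities of three bad events.

\emph{The sample contains more than $(1+\eta)\mu$ disjoint lines.} An
\emph{orientation} assigns to each plane one of its two directions. A
line \emph{agrees} with an orientation if all $n-1$ planes that contain
it are assigned its direction. We need two observations.
\begin{itemize}
\item Every set of disjoint lines agrees with some orientation. Indeed,
  two lines of different directions in a common plane meet. So in each
  plane the set uses at most one direction, and we assign that direction
  to the plane, choosing arbitrarily if it uses neither.
\item At most $m^{n-1}$ lines agree with any given orientation. Indeed,
  two distinct lines that meet have different directions and lie in a
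  common plane, so they cannot both agree. The agreeing lines are thus
  disjoint, and each has $m$ points.
\end{itemize}
Fix an orientation. By the second observation and the Chernoff bound,
more than $(1+\eta)\mu$ sampled lines agree with it with probability at
most $\exp(-\eta^2\mu/3)=\exp(-n^2m^{n-2})$. There are
$\binom n2m^{n-2}$ planes, and hence at most $\exp(n^2m^{n-2}/2)$
orientations. By the first observation and a union bound, the bad event
has probability at most $\exp(-n^2m^{n-2}/2)\le e^{-2}$.

\emph{The sample has fewer than $(1-\eta)n\mu$ lines.} By the Chernoff
bound this has probability at most $\exp(-\eta^2n\mu/2)\le e^{-12}$.

\emph{More than $\eta n\mu$ triples of sampled lines have a common
point.} The expected number of such triples is
\[
m^n\binom n3q^3\le n\mu\cdot\frac{n^2C^2}{6m}\le\frac{\eta n\mu}{6},
\]
so by Markov's inequality this has probability at most $1/6$.

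The three probabilities sum to less than one. Fix a sample for which no
bad event occurs, and obtain $\cL$ by deleting one line from each triple
with a common point. Then (i) holds, and $|\cL|\ge(1-2\eta)n\mu>0$. Every
set of disjoint lines in $\cL$ has size at most
\[
(1+\eta)\mu\le\frac{1+\eta}{1-2\eta}\cdot\frac{|\cL|}{n}
\le(1+\epsilon)\frac{|\cL|}{n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
We use a product version of the equal-revenue distribution. Let
$\delta=\epsilon/k^n$ and $\lambda=\delta/n$. The signals are
independent, with $\Pr[s_i\ge t]=\lambda^t$ for $0\le t\le k-1$. In
particular, $(1-\lambda)\lambda^t\le\Pr[s_i=t]\le\lambda^t$. Define
\[
v_i(\ba)=\lambda^{-|\ba|}\,g_i(\ba),\qquad
g_i(\ba)=\begin{cases}1&\text{if }(\ba,i)\in\cR,\\
\delta&\text{otherwise.}\end{cases}
\]
Raising any signal by one multiplies $v_i$ by at least
$\delta/\lambda=n$, so the values are strictly increasing. If $\cR$
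consists of all rays that start in $X$, then $g_i$ does not depend on
$i$, and it is symmetric when $X$ is.

The weight of the ray $r=(\ba,i)$ is
\[
w_r=\lambda^{-|\ba|}g_i(\ba)\cdot\lambda^{a_i}\prod_{j\ne i}\Pr[s_j=a_j].
\]
Since $(1-\lambda)^{n-1}\ge1-\epsilon$, we have
$(1-\epsilon)g_i(\ba)\le w_r\le g_i(\ba)$. Lemma~\ref{lem:rays} now gives
$\Rev\ge(1-\epsilon)\nu^*(\cR)$. A packing has at most $\nu(\cR)$ rays in
$\cR$ and at most $k^n$ rays in all, so
$\DRev\le\nu(\cR)+\delta k^n=\nu(\cR)+\epsilon$.
\end{proof}

A common value satisfies single crossing in its weak form, because each
signal affects all values equally. \citet{CFK14} use a strict form: if
$i\ne j$ and $v_i(\bs)\ge v_j(\bs)$, then
$v_i(t,\bs_{-i})>v_j(t,\bs_{-i})$ for every $t>s_i$. The lower bound holds
under this condition as well.

\begin{corollary}
\label{cor:sc}
Even with i.i.d.\ signals and strictly single-crossing values,
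universally truthful auctions cannot guarantee more than a $2/n$ fraction
of the optimal revenue.
\end{corollary}

\begin{proof}
In the instance of Theorem~\ref{thm:main}(b), give bidder $i$ the value
$(1+i\epsilon/n)V$. The values are then strictly ordered in the same way
at every profile, so the condition holds. Each ray's weight is multiplied
by a factor between $1$ and $1+\epsilon$. By Lemma~\ref{lem:rays},
$\Rev/\DRev\ge\frac{1-\epsilon}{1+\epsilon}\cdot\frac n2$. Now let
$\epsilon$ tend to $0$.
\end{proof}

\section{Conclusions and discussion}

With interdependent values, a seller who commits to a deterministic or
universally truthful auction may keep only a $2/n$ fraction of the
optimal revenue, even with i.i.d.\ signals and a symmetric common value.
We close with three questions that our results do not answer.

\begin{itemize}
\item \emph{The range of values.} Our instances have a very wide range of
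  values, and for a common value this is necessary. Selling to bidder $1$
  whenever $V(\bs)\ge p$ earns at least $p\Pr[V\ge p]$. If $V$ lies in
  $[1,h]$, the best $p$ earns at least $\E[V]/(1+\ln h)$, so
  $\Rev/\DRev\le1+\ln h$. Is this logarithmic bound of the right order?

\item \emph{Few bidders and few signals.} Theorems~\ref{thm:main}
  and~\ref{thm:signals} bound the ratio by $O(\min\{n,k/\log k\})$. Each
  term is tight when the other parameter is polynomially larger. Is the
  minimum tight when $n$ and $k$ are comparable?

\item \emph{Private values.} For correlated private values the worst-case
  ratio is larger than $1$ and at most $5/3$. Our construction needs each
  signal to move the rivals' values, so it does not determine this
  constant.
\end{itemize}

\appendix

\section{The Gap for Social Welfare}
\label{app:welfare}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
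The first statement follows from Theorem~\ref{thm:pair}, since the random
pair auction keeps a $2/n$ fraction of the welfare at every profile.

For the second, fix $\delta\in(0,1)$. Take the family $\cL$ of
Lemma~\ref{lem:lines} in dimension $n-1$, with accuracy $\delta$. All $n$
bidders have signals in $\{0,\dots,m\}$. Call a profile $\bs$
\emph{marked for $i$} if $(s_1,\dots,s_{n-1})$ is the foot of a line of
$\cL$ in direction $i$. A profile is marked for at most one bidder. Let
\[
v_j(\bs)=(2/\delta)^{|\bs|}\cdot
\begin{cases}\delta&\text{if $\bs$ is marked for some }i\ne j,\\
1&\text{otherwise.}\end{cases}
\]
These values are strictly increasing in every signal.

For $i<n$, set $x_i(\bs)=1/2$ if $(s_1,\dots,s_{n-1})$ is a point or the
foot of a line of $\cL$ in direction $i$, and set $x_i(\bs)=0$ otherwise.
Set $x_n=1-\sum_{i<n}x_i$, which is nonnegative by
Lemma~\ref{lem:lines}(i). No $x_i$ depends on $s_i$, so the rule is
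incentive compatible with zero payments. At an unmarked profile all
values are equal and the item is always allocated. At a profile marked
for $i$, bidder $i$ has the highest value and wins with probability
$1/2$. So $x$ is a $2$-approximation.

Now choose uniformly one of the $|\cL|$ marked profiles with $s_n=0$, and
fix a deterministic auction. If it sells to $i$ at a profile marked for
$i$, it sells to her along the whole corresponding line. The lines for
which this happens are therefore disjoint. At each of the other chosen
profiles it obtains at most a $\delta$ fraction of the optimal welfare.
By Lemma~\ref{lem:lines}(ii), its expected fraction of the optimum is at
most
\[
\frac{1+\delta}{n-1}+\delta .
\]
The same bound holds for every mixture of deterministic auctions, and
hence at some profile. The theorem follows by taking $\delta$ small.
\end{proof}

\section{The Gap for Small Signal Spaces}
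\label{app:signals}

We prove the two bounds of Theorem~\ref{thm:signals} in turn. The upper
bound is an analogue of Shearer's bound for triangle-free graphs
\citep{She83}. Its proof adapts the local analysis of the hard-core model
that \citet{DJKP20} use for fractional coloring.

\begin{theorem}
\label{thm:hardcore}
Let $k\ge2$ and $\gamma=\frac{\ln k}{4k}$. For every fractional packing
$y$ of rays in $\{0,\dots,k-1\}^n$, there is a random packing $I$ with
$\Pr[r\in I]=\gamma y_r$ for every ray $r$. In particular,
$\DRev\ge\gamma\Rev$.
\end{theorem}

\begin{proof}
Discard the rays with $y_r=0$. Given activities $z_r>0$, draw a packing
$I$ with probability $\prod_{r\in I}z_r/Z(z)$, where $Z(z)\ge1$ is the
normalizing constant. Choose $z$ to maximize
\[
\Phi(z)=\sum_r\gamma y_r\ln z_r-\ln Z(z)
\qquad\text{subject to }0<z_r\le y_r .
\]
The maximum exists, because $\Phi$ tends to $-\infty$ as any $z_r$ tends
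to $0$. The derivative of $\Phi$ with respect to $\ln z_r$ is
$\gamma y_r-\Pr[r\in I]$. Hence $\Pr[r\in I]\le\gamma y_r$ for every $r$,
with equality if $z_r<y_r$. In particular, every profile is covered by
$I$ with probability at most $\gamma$.

It remains to treat a ray $r=(\ba,i)$ with $z_r=y_r$. Removing $r$ from
the packings that contain it gives
\[
\Pr[r\in I]=z_r\cdot\Pr[\text{no ray of $I$ meets }r].
\]
Let $\ell=\{(t,\ba_{-i}):0\le t<k\}$, which contains $r$. It suffices to
show that no ray of $I$ meets $\ell$ with probability at least $\gamma$.

Let $A$ be the event that no ray of bidder $i$ in $I$ meets $\ell$. All
such rays contain $(k-1,\ba_{-i})$, so $\Pr[A]\ge1-\gamma>0.9$. Condition
on $A$ and on the set $J$ of rays of $I$ that miss $\ell$. Every other ray
of $I$ belongs to a bidder other than $i$. Such a ray has a constant
$i$th coordinate and meets $\ell$ in a single profile. So two such rays
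are disjoint if and only if they meet $\ell$ in different profiles.

For $\bs\in\ell$, let $c_\bs$ be the total activity of the rays of bidders
other than $i$ that contain $\bs$ and are disjoint from all rays of $J$.
Then $c_\bs\le\sum_{r'\ni\bs}y_{r'}\le1$. Under our conditioning, the
profiles of $\ell$ are covered independently, with probabilities
$u_\bs=c_\bs/(1+c_\bs)\le1/2$. Since $1-u\ge4^{-u}$ on $[0,1/2]$, none of
them is covered with probability at least $4^{-U}$, where
$U=\sum_{\bs\in\ell}u_\bs$.

The quantity $\E[U\mid A]$ is the expected number of covered profiles of
$\ell$ given $A$, so it is at most $k\gamma/0.9$. By Jensen's inequality,
\[
\Pr[\text{no ray of $I$ meets }\ell]
\ge0.9\cdot4^{-k\gamma/0.9}
=0.9\,k^{-(\ln4)/3.6}
\ge\frac{0.9}{\sqrt k}\ge\gamma .
\]
The claim about revenue follows from Lemma~\ref{lem:rays}.
\end{proof}

For the lower bound, the union bound over orientations is too wasteful.
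We replace it by the counting method of \citet{KW82}; see also
\citep{Sam15}.

\begin{lemma}[Kleitman and Winston]
\label{lem:kw}
Let $G$ be a graph on $N$ vertices, let $R$ and $f$ be positive integers,
and let $\beta\in(0,1]$ satisfy $Ne^{-\beta f}\le R$. Suppose that every
set $B$ of at least $R$ vertices induces a subgraph of maximum degree at
least $\beta|B|$. Then $G$ has at most $\binom Nf\binom Rf$ independent
sets of size $2f$.
\end{lemma}

\begin{proof}
Given such an independent set $I$, let $B$ be the set of all vertices.
Repeatedly take a vertex of maximum degree in $G[B]$, breaking ties by a
fixed order. If it is not in $I$, remove it from $B$. Otherwise record
it, and remove it and its neighbors from $B$. Stop when $f$ vertices have
been recorded. The unrecorded vertices of $I$ always remain in $B$.

While $|B|\ge R$, each recording multiplies $|B|$ by at most $1-\beta$.
So at the end $|B|\le R$. The recorded set determines the whole run, and
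hence the final set $B$. Thus $I$ is specified by $f$ vertices of $G$ and
$f$ vertices of $B$.
\end{proof}

\begin{theorem}
\label{thm:fewsignals}
Let $m\ge2$ and $n=m^4$. There is a set $\cR$ of rays in
$\{0,\dots,m\}^n$ with $\nu^*(\cR)\ge m^{n-1}/12$ and
$\nu(\cR)\le17m^{n-2}\ln m$.
\end{theorem}

\begin{proof}
Let $G$ be the intersection graph of the $N=nm^{n-1}$ lines of $[m]^n$.
Consider a set $B$ of $\sigma m^{n-1}$ lines with $\sigma\ge2$, and let
$d(\bs)$ be the number of them that contain the point $\bs$. The average
of $d$ is $\sigma$. Distinct lines share at most one point, so by
convexity the degrees in $G[B]$ sum to
\[
\sum_\bs d(\bs)(d(\bs)-1)\ge m^n\sigma(\sigma-1).
\]
The average degree is therefore at least
$m(\sigma-1)\ge|B|/(2m^{n-2})$. Thus Lemma~\ref{lem:kw} applies with
\[
R=2m^{n-1},\qquad \beta=\frac1{2m^{n-2}},\qquad
f=\lceil2m^{n-2}\ln n\rceil .
\]

Sample each line independently with probability $q=m/n$. Then $qN=m^n$
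and $qR=2m^{n-4}$. The expected number of sets of $2f$ disjoint sampled
lines is at most
\[
q^{2f}\binom Nf\binom Rf
\le\Bigl(\frac{e^2\cdot qN\cdot qR}{f^2}\Bigr)^f
\le\Bigl(\frac{e^2}{2\ln^2n}\Bigr)^f\le2^{-f},
\]
where the last step uses $n\ge16$.

Call a sampled line \emph{crowded} if one of its points lies on at least
$6m$ other sampled lines. Given that a line is sampled, it is crowded
with probability at most
$m\binom n{6m}q^{6m}\le m(e/6)^{6m}\le m2^{-6m}$. By Markov's inequality,
more than $m^n/4$ lines are crowded with probability at most
$4m2^{-6m}\le2^{-9}$. By Chebyshev's inequality, fewer than $3m^n/4$ lines
are sampled with probability at most $16/m^n\le2^{-12}$.

Hence some sample has at least $m^n/2$ lines that are not crowded, and
has no $2f$ disjoint lines. Let $\cR$ consist of the lines that are not
crowded, each extended by its foot. No profile lies on more than $6m$
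rays of $\cR$, so assigning $1/(6m)$ to each ray gives
$\nu^*(\cR)\ge m^{n-1}/12$. Finally,
\[
\nu(\cR)\le2f-1\le16m^{n-2}\ln m+1\le17m^{n-2}\ln m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signals}]
The upper bound is Theorem~\ref{thm:hardcore}. For the lower bound, take
$\cR$ from Theorem~\ref{thm:fewsignals} with $m=k-1$, and apply
Lemma~\ref{lem:embed} with $\epsilon=1/2$. Since $\nu(\cR)\ge1$,
\[
\frac{\Rev}{\DRev}\ge\frac{\nu^*(\cR)}{3\,\nu(\cR)}
\ge\frac{m}{612\ln m}. \qedhere
\]
\end{proof}

\end{document}
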